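# A short proof of the upper bound on the percolation correlation length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duminil-Copin, Kozma and Tassion proved that the correlation length of Bernoulli percolation on $\mathbb Z^d$ is at most $\exp(C|p-p_c|^{-2})$ on both sides of the critical point. We give a shorter proof of this bound, and of the quantitative Grimmett–Marstrand theorem behind it, in which uniqueness of clusters plays no role. The new ingredient is a sharp threshold for the union of the translates of any increasing event by any large set of vectors. Beyond textbook facts, the only result used without proof is Talagrand's inequality on influences.

## 1 Introduction

### 1.1 Percolation near criticality

A basic problem about percolation on $\mathbb Z^d$ is to recognise the supercritical phase from what happens in a finite box (see §2 for the notation). Suppose that the origin has a fair chance of being connected to distance $n$. By how much must $p$ be increased to produce an infinite cluster?

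The classical way to attack this question is due to Grimmett and Marstrand [GM90]. One grows the cluster of the origin from box to box, and opens a few extra edges at each step ("sprinkling") to get past the closed edges already discovered. Their construction restarts each time from a *seed*, that is, a box whose edges are all open. Seeds are very rare, which makes them expensive in a quantitative argument. Martineau and Tassion [MT17] showed that one can restart from the explored cluster itself. This requires the following property.

> $(\star)$ Every large connected set, whatever its shape, is very likely to be connected to a distant target lying in a prescribed direction.

Duminil-Copin, Kozma and Tassion [DKT19] made $(\star)$ quantitative. They first treat a box, and then transfer the estimate to other sets by gluing paths. Their argument rests on a version, uniform in $p$, of Cerf's two-arm estimate [Cer15, AKN87], which says that a very thick annulus is rarely crossed by two distinct clusters. This estimate is used three times: to bound pivotal probabilities, to pass from boxes to general sets, and to prescribe the direction.

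The point of this note is that $(\star)$ has little to do with clusters. It is a special case of a fact about all increasing events (Proposition 4), whose proof takes half a page.

### 1.2 The bound on the correlation length

For $p\ne p_c$, the *correlation length* is
$$
\xi_p:=\limsup_{n\to\infty}\ \frac{-n}{\log\mathbb P_p[0\leftrightarrow\partial\Lambda_n,\ 0\nleftrightarrow\infty]}.
$$
Below $p_c$ the condition $0\nleftrightarrow\infty$ holds almost surely and may be omitted. We use the conventions $\xi_0=\xi_1=0$ and $\xi_{p_c}=\infty$. The result to be proved is the main theorem of [DKT19].

**Theorem 1.** *For each $d\ge3$ there is a constant $C=C(d)$ such that*
$$
\xi_p\le\exp\big(C|p-p_c|^{-2}\big)\qquad\text{for all }p\neq p_c.
$$

Several related arguments have appeared since [DKT19]. Contreras, Martineau and Tassion [CMT24] treat supercritical percolation on graphs of polynomial growth, and note that their method would give an estimate of the same order on $\mathbb Z^d$. It too relies on two-arm bounds. Diskin, Easo, Radhakrishnan, Sudakov and Tassion [DERST26] prove supercritical sharpness on all transitive graphs and recover the Grimmett–Marstrand theorem. Their proof uses seeds, and their main theorems leave the dependence on $p$ unspecified. Finally, the inequality conjectured by Kozma and Nitzan [KN24], which rules out an infinite cluster at $p_c$, has now been proved; see [BR26, Jor26] for proofs and history. We use none of these results.

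### 1.3 Percolation in slabs

Both halves of Theorem 1 come from the following quantitative Grimmett–Marstrand theorem, also due to [DKT19]. Write $\mathrm{Slab}_n:=\mathbb Z^2\times\{-n,\dots,n\}^{d-2}$.

**Theorem 2.** *For each $d\ge 3$ there is a constant $C=C(d)$ such that, whenever $n\ge3$ and $p\le p_c$ satisfy $\xi_p\ge n$,*
$$
\mathbb P_{p+C/\sqrt{\log n}}\big[0\overset{\mathrm{Slab}_n}{\longleftrightarrow}\infty\big]\ge\frac1{2\sqrt{\log n}}.
$$
*The case $p=p_c$ gives $p_c(\mathrm{Slab}_n)\le p_c+C/\sqrt{\log n}$.*

As in [DKT19], the parameter is raised three times, each time by an amount of order $\varepsilon\asymp1/\sqrt{\log n}$.

**Step 1.** The origin is connected to distance $n$ with probability at least $\varepsilon$. This is the classical mean-field bound.

**Step 2.** If an increasing event has probability $\rho$, then after raising the parameter by $\varepsilon$, at least one of any $k$ given translates of it occurs, except with probability $C\rho^{-1}k^{-c\varepsilon}$. This step is the new one. Take the event that the origin is connected to a given part of the boundary of a box, and translate it by the points of the given set: the outcome is $(\star)$.

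**Step 3.** We grow the cluster with sprinkling and conclude by a Peierls argument. By Jensen's inequality, the closed boundary of the explored set raises the failure probability in $(\star)$ to the power $\varepsilon$. This leaves $Cn^{-c\varepsilon^2}$, which explains the exponent $2$ in Theorem 1.

Compared with [DKT19], we dispense with the two-arm estimate, the geometric analysis of pivotal edges, the gluing of paths, the square-root trick and the hierarchy of four scales. In our renormalisation all lengths are comparable to $n$.

The three steps occupy §§3–5, and the theorems are deduced in §6. The arguments of §3 and §6 are standard, and are written out so that the proof can be checked in full.

## 2 Preliminaries

Fix $d\ge3$. Under $\mathbb P_p$, the nearest-neighbour edges of $\mathbb Z^d$ are open independently with probability $p$. A parameter larger than $1$ is read as $1$. Let $\Lambda_n:=\{-n,\dots,n\}^d$ and $\partial\Lambda_n:=\Lambda_n\setminus\Lambda_{n-1}$, and let $|z|$ be the Euclidean norm of $z$. An edge is *inside* a set if both its endpoints belong to that set.

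The event $A\overset{S}{\longleftrightarrow}B$ means that an open path with all its vertices in $S$ joins $A$ to $B$. The event $x\overset{S}{\longleftrightarrow}\infty$ means that such paths join $x$ to infinitely many vertices. We omit $S$ when $S=\mathbb Z^d$, and abbreviate
$$
\pi_p(n):=\mathbb P_p[0\leftrightarrow\partial\Lambda_n].
$$
The critical point is $p_c:=\inf\{p:\mathbb P_p[0\leftrightarrow\infty]>0\}$. We use freely the bounds $0<p_c\le 2/3$, Russo's formula and the FKG inequality [Gri99, Chapters 1 and 2]. The letters $c,C$ denote positive constants that depend only on $d$ and may vary between occurrences.

Let $U$ be an increasing event determined by finitely many independent bits, each equal to $1$ with probability $t\in(0,1)$. A bit $e$ is *pivotal* if flipping it changes whether $U$ occurs. The probability of this is its *influence*, denoted $I_t(e,U)$. We need Talagrand's form of the Kahn–Kalai–Linial theorem [KKL88], namely [Tal94, Corollary 1.2]: for a universal constant $c_0>0$ and every non-trivial such $U$,
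$$
\frac{d}{dt}\mathbb P_t[U]\ \ge\ c_0\,\mathbb P_t[U]\,\big(1-\mathbb P_t[U]\big)\,\log\frac1{\max_e I_t(e,U)}. \tag{1}
$$
We also need the well-known bound
$$
\sum_e I_t(e,U)^2\le\frac1{t(1-t)}. \tag{2}
$$
This is Bessel's inequality. Indeed, if $\omega(e)$ is the value of the bit $e$, the variables $(\omega(e)-t)/\sqrt{t(1-t)}$ are orthonormal, and since $U$ is increasing their inner products with $\mathbf 1_U$ equal $\sqrt{t(1-t)}\,I_t(e,U)$.

## 3 The mean-field bound

The next statement is a finite-volume form of the bound of Chayes and Chayes [CC86] and of Aizenman and Barsky [AB87]. The proof is that of Duminil-Copin and Tassion [DT16], used as in [DKT19, §3].

**Proposition 3.** *If $n\ge1$ and $p\le p_c$ satisfy $\xi_p\ge n$, then $\pi_{p+\varepsilon}(n)\ge\varepsilon$ for all $0<\varepsilon\le1/4$.*

*Proof.* For $0\in S\subset\Lambda_{n-1}$, put
$$
\varphi_t(S):=t\sum_{x\in S,\ y\notin S,\ x\sim y}\mathbb P_t\big[0\overset{S}{\longleftrightarrow}x\big].
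$$
Let $K$ be the cluster of $0$ in $S$. An open path from $0$ to $\partial\Lambda_{n+k}$ leaves $K$ for the last time along an open edge $xy$ with $y\in\Lambda_n\setminus S$. It then reaches $y+\partial\Lambda_k$ while avoiding $K$. Conditioning on $K$ affects neither the edge $xy$ nor the edges disjoint from $K$. Hence $\pi_t(n+k)\le\varphi_t(S)\pi_t(k)$, and so
$$
\pi_t(k)\le\varphi_t(S)^{\lfloor k/n\rfloor}\qquad\text{for all }k.
$$

It follows that $\varphi_p(S)\ge1/e$. For $p<p_c$, the opposite inequality would give $\xi_p<n$. For $p=p_c$, it would persist at some $t>p_c$ by continuity and give $\pi_t(k)\to0$, which is absurd. By monotonicity, $\varphi_t(S)\ge 1/e$ for all $t\ge p$.

Now let $\mathcal S$ be the set of vertices of $\Lambda_n$ not connected to $\partial\Lambda_n$. When $\mathcal S=S\ni0$, the closed pivotal edges for $0\leftrightarrow\partial\Lambda_n$ are the edges $xy$ with $0\overset{S}{\longleftrightarrow}x$ and $y\notin S$. The event $\mathcal S=S$ does not depend on the edges inside $S$. Russo's formula therefore gives, for $p\le t<1$,
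$$
\frac{d}{dt}\pi_t(n)=\frac1{t(1-t)}\sum_{S\ni0}\mathbb P_t[\mathcal S=S]\,\varphi_t(S)\ \ge\ \frac4e\big(1-\pi_t(n)\big).
$$
The right-hand side exceeds $1$ as long as $\pi_t(n)\le1/4$, and the claim follows. $\square$

## 4 Sharp threshold for translates

From now on, $J:=[\frac1{4d},\frac34]$. For an event $E$ and $a\in\mathbb Z^d$, let $E_a$ be the translate of $E$ by $a$.

**Proposition 4.** *Let $E$ be an increasing event depending on finitely many edges, and let $A\subset\mathbb Z^d$ be finite and non-empty. For all $p<q$ in $J$,*
$$
\mathbb P_p[E]\cdot\mathbb P_q[\text{no }E_a\text{ with }a\in A\text{ occurs}]\ \le\ C|A|^{-c(q-p)}.
$$

The constants depend neither on $E$ nor on $A$, and the translates may overlap in any way. The idea is that, by (2), the influences of one edge on all the events $E_a$ add up to at most $C|A|^{1/2}$. So if we keep each translate only with a probability between $|A|^{-1}$ and about $|A|^{-2/3}$, all influences become small, while some translate is still likely to be kept.

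*Proof.* Assume that $E$ is non-trivial, as otherwise the left-hand side vanishes. We may also assume $q\le p^{2/3}$. Indeed, $p^{2/3}-p$ is bounded away from $0$ on $J$, so the general case follows by monotonicity in $q$ after decreasing $c$.

Let $m\ge 0$ be the largest integer with $p^m\ge1/|A|$. Then $p^m\le 4d/|A|$, and hence
$$
t^m\le C|A|^{-2/3}\qquad\text{for all }t\in[p,q].
$$
Attach $m$ auxiliary bits to each $a\in A$, and call $a$ *selected* if all of them equal $1$. Extend $\mathbb P_t$ so that the edges and the auxiliary bits are independent, all with parameter $t$. Consider the increasing event
$$
U:=\{E_a\text{ occurs for some selected }a\},\qquad f(t):=\mathbb P_t[U].
$$

Let $t\in[p,q]$. An auxiliary bit can be pivotal for $U$ only if the other $m-1$ bits at its vertex equal $1$. Its influence is thus at most $t^{m-1}\le C|A|^{-2/3}$. An edge $e$ can be pivotal for $U$ only if it is pivotal for $E_a$ for some selected $a$. The edges $e-a$, $a\in A$, are distinct, so translation invariance, Cauchy–Schwarz and (2) give
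$$
I_t(e,U)\ \le\ t^m\sum_{a\in A}I_t(e-a,E)\ \le\ t^m\sqrt{\frac{|A|}{t(1-t)}}\ \le\ C|A|^{-1/6}.
$$
By (1), the derivative of $\log\frac f{1-f}$ is therefore at least $c\log|A|-C$ on $[p,q]$. Integrating yields
$$
f(p)\big(1-f(q)\big)\ \le\ \frac{f(p)}{1-f(p)}\cdot\frac{1-f(q)}{f(q)}\ \le\ C|A|^{-c(q-p)}.
$$

At parameter $p$, some vertex is selected with probability at least $1-(1-1/|A|)^{|A|}\ge\frac12$, independently of the edges. Hence $f(p)\ge\frac12\mathbb P_p[E]$. Finally, $1-f(q)$ is at least the $\mathbb P_q$-probability that no $E_a$ occurs. $\square$

*Remark.* When the translations form a finite group, as on a torus, the union of the $E_a$ is invariant and a statement of this kind is the theorem of Friedgut and Kalai [FK96]. Here $A$ has no structure at all. The device of encoding a sparse random set by auxiliary bits before applying (1) is taken from Easo and Hutchcroft [EH23, Lemma 4.3]. They apply it to connection events and control the influences by a two-arm bound. What we add is that, for a union of translates, (2) is enough.

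## 5 The renormalisation scheme

We now prove a finite-size criterion whose only input is the one-arm probability.

**Theorem 5.** *There are constants $\lambda\ge1$ and $C$, depending only on $d$, with the following property. Let $\varepsilon>0$, let $p$ and $p+\varepsilon$ belong to $J$, and suppose that*
$$
\pi_p(n)\ge\varepsilon\qquad\text{and}\qquad\varepsilon\sqrt{\log n}\ge\lambda.
$$
*Then $\mathbb P_{p+C\varepsilon}\big[0\overset{\mathrm{Slab}_n}{\longleftrightarrow}\infty\big]\ge\varepsilon/2$.*

These hypotheses are in force throughout the section. The value of $\lambda$ is chosen in §5.2, and no constant $c$ or $C$ depends on it. Since $n\ge e^{\lambda^2}$, we may assume $n\ge4d^3$. Set
$$
q:=p+\varepsilon,\qquad \ell:=\lfloor n/(4d^3)\rfloor,\qquad N:=2d\ell,\qquad R:=3d^3\ell,
$$
so that $R+2\ell+N\le n$. View $\mathbb Z^2$ as $\mathbb Z^2\times\{0\}^{d-2}$. To each *site* $x\in\mathbb Z^2$ associate a ball and a box,
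$$
B_x:=\{z\in\mathbb Z^d:|z-\ell x|\le R\},\qquad Q_x:=\ell x+\Lambda_n.
$$
Note that $B_x\subset Q_x\subset\mathrm{Slab}_n$.

### 5.1 Connections from arbitrary sets

Here is the precise form of $(\star)$.

**Lemma 6.** *Let $x,y$ be neighbouring sites. If a connected set $K\subset\mathbb Z^d$ has at least $\ell$ vertices and meets $B_x$, then*
$$
\mathbb P_q\big[K\overset{Q_y}{\longleftrightarrow}B_y\big]\ge1-\frac C\varepsilon\,n^{-c\varepsilon}.
$$

*Proof.* By translation we may take $y=0$. Cover $\partial\Lambda_N$ by the $d2^d$ *facets*
$$
\{h\in\Lambda_N:\ \sigma_ih_i=N\text{ and }\sigma_jh_j\ge0\text{ for all }j\},\qquad 1\le i\le d,\quad\sigma\in\{\pm1\}^d.
$$

We first check that for every vertex $a$ with $|a|\le R+2\ell$, some facet $F$ satisfies $a+F\subset B_0$. Choose $i$ with $|a_i|\ge|a|/\sqrt d$, and choose $\sigma$ with $\sigma_ja_j\le0$ for all $j$. Every $h$ in the corresponding facet satisfies $a\cdot h\le-N|a|/\sqrt d\le-3\ell|a|$ and $|h|^2\le 4d^3\ell^2$. Therefore
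$$
|a+h|^2\ \le\ (|a|-3\ell)^2+4d^3\ell^2\ \le\ (R-\ell)^2+4d^3\ell^2\ \le\ R^2.
$$

Being connected, $K$ has $\ell$ vertices within distance $\ell$ of a point of $K\cap B_x$. They all have norm at most $R+2\ell$. By the pigeonhole principle, there are a single facet $F$ and a set $A$ of at least $\ell/(d2^d)\ge cn$ of these vertices such that $a+F\subset B_0$ for all $a\in A$.

Let $E:=\{0\overset{\Lambda_N}{\longleftrightarrow}F\}$. Symmetry and a union bound give $\mathbb P_p[E]\ge\pi_p(N)/(d2^d)\ge c\varepsilon$. For $a\in A$ we have $a+\Lambda_N\subset Q_0$, so $E_a$ implies $K\overset{Q_0}{\longleftrightarrow}B_0$. Proposition 4 now gives the lemma. $\square$

### 5.2 Renormalisation

We prove Theorem 5 by an exploration modelled on those of [GM90] and [DKT19, §5.2].

Define $s$ by $1-s=(1-q)^\varepsilon$, so that $s\le\varepsilon\log 4\le2\varepsilon$. Let $\omega$ be a percolation of parameter $q$ on $\mathrm{Slab}_n$. For each site $y$, let $\eta_y$ be a percolation of parameter $s$ on $Q_y$. All these configurations are independent, and we identify each with its set of open edges.

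An edge lies inside at most $(2n/\ell+1)^2\le C$ boxes $Q_y$. Hence $\bar\omega:=\omega\cup\bigcup_y\eta_y$ is dominated by percolation of parameter $p+C\varepsilon$ on the slab. It suffices to show that the cluster of $0$ in $\bar\omega$ is infinite with probability at least $\varepsilon/2$.

**The exploration.** Start from $\omega_0:=\omega$. At time $i$, let $K_i$ be the vertex set of the cluster of $0$ in $\omega_i$, and call a site $x$ *reached* if $K_i$ meets $B_x$. If $K_i$ is infinite, stop. Otherwise, look for a site that is not reached, has not yet been tested, and has a reached neighbour.

* If there is none, stop and say that the exploration is *stuck*.
* If there is one, *test* the first such site $y$, in a fixed ordering of $\mathbb Z^2$, by setting $\omega_{i+1}:=\omega_i\cup\eta_y$. The test *fails* if $y$ is still not reached at time $i+1$.

If the exploration never gets stuck, then either some $K_i$ is infinite or infinitely many sites are reached. In both cases the cluster of $0$ in $\bar\omega$ is infinite. Since $\Lambda_n\subset\mathrm{Slab}_n$, we have $\mathbb P[|K_0|\ge\ell]\ge\pi_p(n)\ge\varepsilon$. So it remains to prove that
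$$
\mathbb P\big[\text{stuck}\ \big|\ |K_0|\ge\ell\big]\le\tfrac12. \tag{3}
$$

**A single test.** Condition on values of $K_0,\dots,K_i$ for which $|K_0|\ge\ell$ and a test takes place at time $i$. Write $K$ for the value of $K_i$. These values determine the sites tested earlier and the site $y$ tested now. The conditioning involves only edges with an endpoint in $K$, and only their states in $\omega$ and in the configurations $\eta_z$ already used. Thus $\eta_y$ and the restriction of $\omega$ to the edges disjoint from $K$ keep their original joint law.

Let $W$ be the number of edges $uv$ inside $Q_y$ such that $u\in K$, $v\notin K$, and $v$ is connected to $B_y$ in $Q_y\setminus K$ by a path of $\omega$. It depends only on the edges disjoint from $K$. The test succeeds if one of these $W$ edges is open in $\eta_y$. So it fails with conditional probability at most $\mathbb E_q[(1-s)^W]$.

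Now regard $K$ as a fixed set in unconditioned percolation. Since $K\cap B_y=\emptyset$, looking at the last exit of a path from $K$ shows that $K\overset{Q_y}{\longleftrightarrow}B_y$ holds exactly when one of the same $W$ edges is open. This gives the usual sprinkling identity (compare [GM90] and [DERST26, §4]):
$$
\mathbb E_q\big[(1-q)^W\big]=1-\mathbb P_q\big[K\overset{Q_y}{\longleftrightarrow}B_y\big].
$$
Lemma 6 applies, because $y$ has a reached neighbour. Together with Jensen's inequality, it yields
$$
\mathbb E_q\big[(1-s)^W\big]=\mathbb E_q\big[(1-q)^{\varepsilon W}\big]\le\Big(\frac C\varepsilon\,n^{-c\varepsilon}\Big)^{\varepsilon}\le Ce^{-c\lambda^2},
$$
where we used $\varepsilon^{-\varepsilon}\le2$. Fix $\lambda$ so large that the right-hand side is at most $1/100$.

**The Peierls argument.** Work conditionally on $|K_0|\ge\ell$. Each site is tested at most once, and each test fails with probability at most $1/100$ given the past. Hence the probability that $k$ given sites are all tested, and that all these tests fail, is at most $100^{-k}$.

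If the exploration gets stuck, the set of reached sites is finite and contains $0$. Every site on its outer boundary has been tested. Each of these tests has failed, because reached sites stay reached. This boundary contains a circuit surrounding $0$, with diagonal steps allowed, and there are at most $k8^k$ such circuits with $k$ sites. The probability in (3) is therefore at most
$$
\sum_{k\ge1}k\,(8/100)^k<\tfrac12.
$$
This proves Theorem 5. $\square$

## 6 Proofs of Theorems 1 and 2

*Proof of Theorem 2.* Put $\varepsilon:=\lambda/\sqrt{\log n}$. We may assume $\varepsilon\le1/24$, since otherwise any $C\ge24\lambda$ makes the parameter in the statement exceed $1$.

If $p\le1/(4d)$, counting paths gives $\pi_p(k)\le2^{-k}$ and hence $\xi_p<3$, contrary to the hypothesis. Thus $1/(4d)<p\le p_c\le2/3$, and both $p+\varepsilon$ and $p+2\varepsilon$ lie in $J$. Proposition 3 gives $\pi_{p+\varepsilon}(n)\ge\varepsilon$. Theorem 5, applied at $p+\varepsilon$, completes the proof. $\square$

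Let $C_0$ denote the constant in Theorem 2.

*Proof of Theorem 1 for $p<p_c$.* For every integer $n$ with $3\le n\le\xi_p$, Theorem 2 implies $p_c\le p+C_0/\sqrt{\log n}$, that is, $n\le\exp(C_0^2(p_c-p)^{-2})$. Consequently
$$
\xi_p\le3+\exp\big(C_0^2(p_c-p)^{-2}\big)\le\exp\big(C(p_c-p)^{-2}\big).\qquad\square
$$

*Proof of Theorem 1 for $p>p_c$.* We use the layer-by-layer argument of Chayes, Chayes and Newman [CCN87]. Let $n:=2+\lceil\exp(C_0^2(p-p_c)^{-2})\rceil$ and $w:=2n+1$. Theorem 2 at $p_c$ and monotonicity give
$$
\theta:=\mathbb P_p\big[0\overset{\mathrm{Slab}_n}{\longleftrightarrow}\infty\big]\ge\frac1{2\sqrt{\log n}}.
$$
As $\pi_p(n)\ge\theta$, some $z\in\partial\Lambda_n$ is connected to $0$ in $\Lambda_n$ with probability at least $\theta/w^d$. By symmetry we may take $z_d=-n$. By FKG, $z$ is connected to infinity in $\mathrm{Slab}_n$ with probability at least $\beta:=\theta^2/w^d$. Translating, and writing $H_j:=\{x\in\mathbb Z^d:jw\le x_d<(j+1)w\}$, we obtain
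$$
\mathbb P_p\big[v\overset{H_j}{\longleftrightarrow}\infty\big]\ge\beta\qquad\text{whenever }v_d=jw. \tag{4}
$$

For $j\ge0$, let $D_j$ be the cluster of $0$ formed by the open edges having an endpoint in $\{x_d<jw\}$. Let $G_j$ be the event that $D_j$ is finite and contains a vertex $v$ with $v_d=jw$. Then $G_{j+1}\subset G_j$. The edges inside $H_j$ are independent of $D_j$, and if they connect such a vertex $v$ to infinity, then $D_{j+1}$ is infinite. Conditioning on $D_j$ and using (4), we get $\mathbb P_p[G_{j+1}]\le(1-\beta)\mathbb P_p[G_j]$.

If the cluster of $0$ is finite and meets $\{x_d=k\}$, then $G_{\lfloor k/w\rfloor}$ occurs. A union bound over the $2d$ faces of $\Lambda_k$ gives
$$
\mathbb P_p[0\leftrightarrow\partial\Lambda_k,\ 0\nleftrightarrow\infty]\le2d\,(1-\beta)^{\lfloor k/w\rfloor}.
$$
Therefore
$$
\xi_p\le w/\beta\le4w^{d+1}\log n\le\exp\big(C(p-p_c)^{-2}\big).\qquad\square
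$$
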